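\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ms}[1]{\mathsf{#1}}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\ee}{\mathbf e}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Sym}{Sym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Supercuspidal $L$-packets of arbitrary depth]{Supercuspidal $L$-packets of arbitrary depth\\ for inner forms of $GSp_4$ and $SO_{2n+1}$\\ in every residue characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lust identified the $L$-packets of $GSp_4$ and $GU_2(D)$ attached to tame regular discrete series parameters. We remove the tameness hypothesis for every $p$. This includes $p=2$, where the relevant characters of tori need not have a Howe factorization. We prove the analogous result for both forms of $SO_{2n+1}$ and compute Arthur's label of each member. For $p=2$ this covers all supercuspidal parameters with abelian wild inertia.
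\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a finite extension of $\mathbb Q_p$. The local Langlands conjecture sorts the irreducible representations of a reductive group over $F$ into $L$-packets, and labels the members of each packet by characters of a component group. It was proved for $GSp_4$ by Gan and Takeda [GT] and for the inner form $GU_2(D)$ by Gan and Tantono [GTan]. For $SO_{2n+1}$ it is due to Arthur [Ar] in the split case, and to M\oe glin--Renard [MR] and Ishimoto [I2] in the non-split case.

Supercuspidal representations can also be built by compact induction from characters of elliptic tori, following Howe [Ho], G\'erardin [Ge] and Yu [Yu]. DeBacker and Reeder [DR] grouped them into packets in depth zero. Reeder [Re] and Kaletha [Kal] did so in positive depth, under restrictions on $p$.

For general linear groups the two descriptions were matched by Henniart [He] and Bushnell--Henniart [BH1], [BH3]. Building on a method of Savin [Sa], Lust [Lu] proved that the packets of [DR] are those of [GT] and [GTan], for all tame regular discrete series parameters. For odd $p$, parameters of supercuspidal representations of classical groups were later computed up to certain unramified twists in [LS] and [BHS]; see [Tam] for the epipelagic case. Oi [Oi] compared the packets of Kaletha and Arthur for toral parameters and large $p$. Cotner and Feng [CF] compared Kaletha's parameters with the classical ones on inertia. For $p=2$ the simple supercuspidal case is treated in [AHKO].

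At $p=2$ there is a difficulty even in stating a comparison. Fintzen and Schwein [FS] extended Yu's construction to this prime, but its input is a chain of twisted Levi subgroups, and a parameter need not determine one. For example, twist one summand of a tame parameter $\rho_1\oplus\rho_2$ of $GSpin_5\cong GSp_4$ by a ramified quadratic character. The roots along which the parameter remains tame are the four short roots, and they do not form a Levi subsystem. We work without such chains.

Call a discrete parameter $\phi:W_F\to GSp_{2n}(\C)$ \emph{oddly ramified} if the image of wild inertia is abelian and all irreducible constituents of its restriction to inertia have odd dimension. Every regular discrete series parameter in the sense of [Lu], tame or not, is oddly ramified. When $p=2$ the condition on dimensions is automatic.

Write $\phi=\rho_1\oplus\dots\oplus\rho_r$ with $\rho_j$ irreducible, and let $\omega$ be the similitude character. Let $f_j$ be the length of the restriction of $\rho_j$ to inertia, and define integers
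\[s_j=\frac1{f_j}\sum_{k\ne j}\Sw(\rho_j\otimes\rho_k^\vee),\]
where $\Sw$ is the Swan conductor. To each $\delta\in\{0,1\}^r$ we attach in Section 4 a form $G_\delta$ of $GSpin_{2n+1}$, split exactly when $\sum\delta_j$ is even. We also attach an explicit irreducible representation $\lambda_\delta$ of a compact open subgroup $K_\delta$. Put
\[\pi_\delta=\text{c-}\Ind_{F^\times K_\delta}^{G_\delta}(\omega\lambda_\delta).\]
For tame $\phi$ these are the representations of [DR] and [Lu], and all $s_j$ vanish. Our main results are the following.

\begin{theorem}\label{A}
Let $p$ be any prime and $\phi$ a regular discrete series parameter for $GSp_4$, of any depth. The $\pi_\delta$ are irreducible, supercuspidal and pairwise distinct. Those on $GSp_4(F)$ form the Gan--Takeda packet of $\phi$, and those on $GU_2(D)$ form the Gan--Tantono packet. The generic member is the one with $\delta_j\equiv s_j \pmod 2$ for all $j$.
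\end{theorem}

If $\omega$ is a square, representations with central character $\omega$ are twists of representations of special orthogonal groups, so Arthur's classification applies to them. Let $z_j$ be the element of the centralizer of $\phi$ that is $-1$ on $\rho_j$ and $1$ on the other summands.

\begin{theorem}\label{B}
Let $p$ and $n$ be arbitrary, and let $\phi$ be oddly ramified with $\omega$ a square. The $\pi_\delta$ are irreducible and supercuspidal, and they are the $2^r$ members of the packet of $\phi$ on the two forms of the group. The label of $\pi_\delta$ is the character
\[z_j\longmapsto(-1)^{\delta_j+s_j}.\]
\end{theorem}

Both theorems come from a local computation, valid for all $p$, $n$ and $\omega$. After an unramified twist we may assume that $\omega$ has finite order, and we do so throughout. Let $A(s)$ be the standard intertwining operator on the representation of a larger general spin group induced from $\rho_j|\det|^s\boxtimes\pi$. Its definition involves a sign, which we fix in terms of $\rho_j$ alone.

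\begin{theorem}\label{C}
Let $\phi$ be oddly ramified. Let $\pi$ be a representation of $G_\delta$ of finite length and central character $\omega$ that contains $\lambda_\delta$. For each $j$ there are constants $C_1,C_2>0$ and a holomorphic section $h$, with $h(1)\neq0$ independent of $s$, such that
\[(A(s)h)(1)=(-1)^{\delta_j+s_j}\,\frac{C_1q^{-f_js}+C_2q^{-2f_js}}{1-q^{-2f_js}}\;h(1),\]
where $q$ is the order of the residue field.
\end{theorem}

We prove Theorem \ref{C} by moving along a line in the building. Each wall that is crossed contributes one term of a geometric series. The size of the term is governed by a finite Hecke algebra, as in [KM], [Sa] and [Lu]. We find its sign from a congruence modulo $q^{f_j}-1$.

As in [Lu], the pole at $s=0$ shows that $\rho_j$ occurs in the parameter of $\pi$. Since $\pi$ is not assumed supercuspidal, a dimension count then shows that it must be, and we never have to compute the intertwining of $\lambda_\delta$. The sign of the residue gives the label through the local intertwining relation. That relation is used in a similar way in [GI2] and [At].

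We do not treat non-abelian wild inertia, nor, for odd $p$, inertial constituents of even dimension. We do not decide which member of a packet of $GU_2(D)$ is which theta lift in [GTan]. For $n\ge3$ and $\omega$ not a square, see the remark after Proposition \ref{packet}. Theorem \ref{B} uses Arthur's classification, whose status is described in [AGIKMS]. Theorems \ref{A} and \ref{C} do not use it.

Sections 2 and 3 describe the groups and the parameters. Section 4 lists the known properties of the correspondence that we use and constructs $\lambda_\delta$. Section 5 introduces the induced representation, and Section 6 carries out the computation at one wall. Theorem \ref{C} is proved in Section 7, and Theorems \ref{A} and \ref{B} in Section 8.

\section{General spin groups}

Let $\mf f$ be the residue field of $F$ and $\varpi$ a uniformizer. Normalize the valuation of $\bar F$ by $\val\varpi=1$. We speak of the parity of any rational number with odd denominator.

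Let $(V,\mf q)$ be a quadratic space of odd dimension with bilinear form $(\ ,\ )$, and let $G=GSpin(V)$. Let $A$ be a finite set with a free involution $a\mapsto\bar a$. Suppose that $V\otimes\bar F$ has a basis $u$, $v_a$ ($a\in A$) permuted by the Galois group, where $\mf q(u)=1$, $(u,v_a)=0$, and $(v_a,v_b)=0$ unless $b=\bar a$.

This basis defines a maximal torus $T$, which acts on $v_a$ by a character $\ee_a=-\ee_{\bar a}$. Its cocharacter group is generated by the central cocharacter $\ee_0^*$ and cocharacters $\ee_a^*$, with $\ee_a^*+\ee_{\bar a}^*=\ee_0^*$. The roots and coroots are
\[(\ee_a-\ee_b)^\vee=\ee_a^*-\ee_b^*\quad(b\ne a,\bar a),\qquad \ee_a^\vee=\ee_a^*-\ee_{\bar a}^*.\]

A point $y$ of the apartment of $T$ is a family of real numbers $y_a$ with $y_a+y_{\bar a}=\val(v_a,v_{\bar a})$. The root element for $\ee_a-\ee_b$ sending $v_b$ to $v_b+zv_a$ has level $\val z+y_a-y_b$. The root element for $\ee_a$ sending $u$ to $u+2zv_a$ has level $\val z+y_a$. We write $U_{\alpha,r}$ and $U_{\alpha,r+}$ for the elements of level $\ge r$ and $>r$, and $G_{y,r}$, $T_r$ for the Moy--Prasad groups. The constants in Chevalley's commutator formula are $\pm1$, except for two orthogonal short roots, where the constant is $\pm2$.

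In even dimension one omits $u$ and the roots $\ee_a$. For a vector space $X$, the group $GSpin((X\oplus X^*)\perp V)$ has a Levi subgroup $GL(X)\times GSpin(V)$. If $\dim X$ is even, the nontrivial Weyl element has a representative in $GSpin(X\oplus X^*)$, which acts by $(g,g')\mapsto({}^tg^{-1},\det(g)g')$.

\section{Parameters}

Let $\mathcal P\subset\mathcal I\subset W_F$ be wild inertia and inertia. We identify characters of Weil groups and of multiplicative groups by class field theory.

\begin{definition}
A parameter $\phi:W_F\to GSp_{2n}(\C)$ is \emph{oddly ramified} if its centralizer is finite modulo the center, $\phi(\mathcal P)$ is abelian, and every irreducible constituent of $\phi|_{\mathcal I}$ has odd dimension.
\end{definition}

A parameter is regular in the sense of [Lu] if the centralizer of $\phi(\mathcal I)$ is a maximal torus. Then $\phi(\mathcal I)$ lies in that torus, so a regular discrete parameter is oddly ramified.

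Recall that a pair $(E/F,\chi)$, with $E/F$ tame, is \emph{admissible} if two conditions hold. The character $\chi$ of $E^\times$ does not factor through the norm to a proper subextension. If its restriction to the principal units factors through the norm to $E'$, then $E/E'$ is unramified. Induction is a bijection from isomorphism classes of admissible pairs to irreducible representations of $W_F$ with abelian wild inertia [BH1, Appendix]. The constituents on $\mathcal I$ have dimension $e(E/F)$, which is always odd if $p=2$.

\begin{lemma}\label{param}
An oddly ramified $\phi$ with similitude $\omega$ is a sum of distinct irreducible representations $\rho_j=\Ind_{E_j/F}\chi_j$, each symplectic with similitude $\omega$. Here $(E_j/F,\chi_j)$ is admissible, with odd ramification index $e_j$ and residue degree $f_j$. The field $E_j$ is unramified quadratic over a subfield $E_j^0$, and $\chi_j=\omega\circ\mathrm N_{E_j^0/F}$ on the units of $E_j^0$.
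\end{lemma}

\begin{proof}
The first assertion is equivalent to discreteness. Since $\rho_j\cong\rho_j^\vee\otimes\omega$, some $F$-automorphism $\sigma$ of $E_j$ carries $\chi_j$ to $(\omega\circ\mathrm N)\chi_j^{-1}$. Then $\sigma^2$ fixes $\chi_j$, so $\sigma^2=1$. If $\sigma$ were trivial, the invariant form would be symmetric. So the fixed field $E_j^0$ has index two, and $E_j/E_j^0$ is unramified because $e_j$ is odd. The form on $\rho_j$ is induced from a form on $\Ind_{E_j/E_j^0}\chi_j$, which must be alternating. That two-dimensional representation therefore has determinant $\omega\circ\mathrm N$, which gives the last claim.
\end{proof}

Put $A_j=\Hom_F(E_j,\bar F)$ and $A=\bigsqcup A_j$, with $\bar a=a\circ\sigma$. For $a\in A_j$ let $\chi_a=\chi_j\circ a^{-1}$, regarded as a character of the stabilizer $\mathcal I_a$ of $a$ in $\mathcal I$. Thus $\chi_a\chi_{\bar a}=\omega$. Inertia acts on $A$ through a group of odd order.

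Let $c(a,b)\ge0$ be the slope of $\chi_a\chi_b^{-1}|_{\mathcal P}$ in the upper numbering of $F$, taken to be $0$ if this character is trivial. Then
\begin{equation}\label{swan}
\sum_{b\notin A_j}c(a,b)=s_j/e_j\qquad(a\in A_j).
\end{equation}

\begin{lemma}\label{distinct}
\begin{enumerate}
\item[(i)] If $c(a,b)=0$, then $\mathcal I_a=\mathcal I_b$. If $\gamma\in\mathcal I$ and $c(\gamma a,a)=0$ or $c(\gamma a,\bar a)=0$, then $\gamma a=a$.
\item[(ii)] If $c(a,b)=0$ and $a\ne b$, then $\chi_a\ne\chi_b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Admissibility says that $\mathcal I_a$ is the stabilizer of $\chi_a|_{\mathcal P}$ in $\mathcal I$. If $c(\gamma a,\bar a)=0$, then $c(\gamma^2a,a)=0$, and $\gamma$ acts with odd order. This proves (i).

For (ii) it suffices to show that $\phi|_{\mathcal I}$ is multiplicity free. Each $\rho_j|_{\mathcal I}$ is. If $\rho_j$ and $\rho_k$ share a constituent, then $\rho_k=\rho_j\otimes\mu$ with $\mu$ unramified. Self-duality gives $\mu^{2f_j}=1$, and comparing determinants gives $\mu^{e_jf_j}=1$. Hence $\mu^{f_j}=1$ and $\rho_k\cong\rho_j$.
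\end{proof}

\section{Packets}

\subsection{Known properties of the correspondence}

We use the same letter for an irreducible representation $\rho$ of $W_F$ and the corresponding supercuspidal representation of a general linear group. The induced representation $I(s,\rho\boxtimes\pi)$ and the operator $A(s)$ are defined in Section 5.2.

Assume that $n\le2$ or that $\omega$ is a square. Let $\pi$ be an irreducible supercuspidal representation of a form of $GSpin_{2n+1}$, $n\geq0$, with central character $\omega$ and parameter $\phi_\pi$. Let $\rho$ be irreducible and symplectic with similitude $\omega$. Let $\phi$ be as in Lemma \ref{param}.

\begin{enumerate}
\item[(L1)] If $I(0,\rho\boxtimes\pi)$ is irreducible, then $\rho\subset\phi_\pi$.
\item[(L2)] The packets of $\phi$ on the two forms have $2^r$ members in total.
\item[(L3)] If $\phi_\pi=\phi$, the formal degree of $\pi$ is $2^{-r}|\gamma(0,\Sym^2\phi\otimes\omega^{-1},\psi)|$. Here $\psi$ has conductor $\mf o_F$. The measure on $SO(V)$ gives $SO(V)_{x,0+}$ the volume $q^{-(\dim SO(V)+\dim\ms G_x)/2}$, where $\ms G_x$ is the reductive quotient at $x$.
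\item[(L4)] Suppose $\omega=1$, $\phi_\pi=\phi$ and $\rho=\rho_j$. With the Whittaker normalization of the sign of $A(s)$, which depends only on $\rho$, and a suitable Haar measure, the operator
\[\frac{\epsilon(s,\rho\otimes\phi,\psi)L(1+s,\rho\otimes\phi)}{L(s,\rho\otimes\phi)}\,
\frac{\epsilon(2s,\Sym^2\rho,\psi)L(1+2s,\Sym^2\rho)}{L(2s,\Sym^2\rho)}\,A(s)\]
at $s=0$ is the value of the label of $\pi$ at $z_j$.
\end{enumerate}

For $n\le2$, (L2) is part of the main theorems of [GT] and [GTan], and (L1) follows from the formulas for Plancherel measures given there and in [Sh]; see [Lu, Lemma 8.3]. For square $\omega$, both are part of the classification in [Ar], [MR] and [I2]. Property (L3) is proved in [GI1], [Kak] and [ILM]. Property (L4) is the local intertwining relation [Ar, Theorem 2.4.1], [I2, \S4], in the explicit form of [At] and [I1, \S7.3]. Since $\dim\rho$ is even and $\det\rho=1$, no sign depending on $V$ occurs in it.

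\subsection{The tori}

For $\delta\in\{0,1\}^r$ put $V_\delta=Fu\perp E_1\perp\dots\perp E_r$, where $\mf q(u)=1$ and
\[\mf q(x)=\varpi^{\delta_j}\,\mathrm{Tr}_{E_j^0/F}(x\,\sigma x)\qquad(x\in E_j).\]
For $\delta_j=0$ the lattice $\mf p_{E_j}^{(1-e_j)/2}$ is self-dual, with non-split reduction. So the $V_\delta$ fall into two isometry classes, and $G_\delta=GSpin(V_\delta)$ is split exactly when $\sum\delta_j$ is even.

The idempotents $v_a$ of the algebras $E_j\otimes\bar F$ give a basis as in Section 2. Its torus $T$ is elliptic, with
\[T(F)=\Big(F^\times\times\prod_j\mf o_{E_j}^\times\Big)\Big/\prod_j\mf o_{E_j^0}^\times,\]
where a unit of $E_j^0$ is identified with its norm in $F^\times$. By Lemma \ref{param}, $\omega$ and the $\chi_j$ define a character $\theta$ of $T(F)$. The Galois-fixed point of the apartment is $x_\delta$, with coordinate $\delta_j/2$ at $a\in A_j$.

The next two subsections apply to $(G_\delta,T,\theta,x_\delta)$. They also apply to the general linear groups, general spin groups and Levi subgroups of Section 5, whose tori are indexed by copies of the sets $A_j$ carrying the same characters. We write $(G,T,\theta,y)$ for any of these quadruples.

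\subsection{Compact subgroups and a character}

Let $L/F$ be a tame Galois extension splitting $T$, with odd ramification index $e_L$. Let $L_m$ run over its finite unramified extensions, where $m$ is the residue degree over $F$. On the pro-$p$ group $T(L_m)_{0+}$ put $\theta_m=(\theta\circ\mathrm N_{L_m/F})^{1/e_L}$.

Let $c_\alpha$ be the depth of $\theta_m\circ\alpha^\vee$, or $0$ if that character is trivial. Thus
\[c_{\ee_a-\ee_b}=c(a,b),\qquad c_{\ee_a}=c(a,\bar a).\]
If $e_\alpha$ is the size of the inertia orbit of $\alpha$, then $c_\alpha\in e_\alpha^{-1}\Z$. As in [Ge], [Ro] and [Yu], we cut each root group at half the depth:
\[K(L_m)=\langle T_0,\ U_{\alpha,c_\alpha/2}\rangle,\qquad H^+(L_m)=\langle T_{0+},\ U_{\alpha,(c_\alpha/2)+}\rangle.\]
Let $H(L_m)$ be generated by $H^+(L_m)$ and the $U_{\alpha,c_\alpha/2}$ with $c_\alpha>0$.

\begin{lemma}\label{groups}
Over $L_m$, the groups $H$ and $H^+$ are normal in $K$, and each is the product of $T_{0+}$ and its root subgroups. Moreover $H=K\cap G_{y,0+}$, and $H/H^+$ is abelian. The character $\theta_m$ extends uniquely to a character $\hat\theta_m$ of $H^+$ trivial on root subgroups. This character is invariant under $K$ and $\mathrm{Gal}(L_m/F)$.
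\end{lemma}

\begin{proof}
Let $\gamma=i\alpha+i'\beta$ be a root with $i,i'>0$, and let $C$ be its constant in the commutator formula. We claim that
\begin{equation}\label{concave}
c_\gamma\le\max(c_\alpha,c_\beta)+2\val C.
\end{equation}
If $\alpha,\beta$ are not orthogonal short roots, then $\gamma^\vee\in\Z\alpha^\vee+\Z\beta^\vee$ and the claim is clear. Otherwise $2\gamma^\vee=\alpha^\vee+\beta^\vee$ and $C=\pm2$. For $c\geq0$, a unit of level $>c+2\val2$ is the square of a unit of level $>c$, so the claim holds again.

By \eqref{concave}, the three families of root subgroups are quasi-concave in the sense of [BT, 6.4.8]. By [BT, 6.4.9], the group generated by such a family is the product of its positive root subgroups, its negative root subgroups, and its intersection with the normalizer of $T$. That intersection is generated by its rank one analogues. This gives the product decompositions and the formula for $H$.

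The inequality \eqref{concave} also gives $[K,H]\subset H$, $[K,H^+]\subset H^+$ and $[H,H]\subset H^+$. For the last inclusion, note that $\max(c_\alpha,c_\beta)<c_\alpha+c_\beta$ when both depths are positive.

Let $H^{++}$ be generated by the root subgroups of $H^+$. Then $H^{++}\cap T$ is generated by elements $\alpha^\vee(1+z)$ with $z\in L_m$ and $\val z>c_\alpha$, which $\theta_m$ kills. This defines $\hat\theta_m$, and uniqueness gives Galois invariance. Finally $[K,H^+]\subset H^{++}$. This follows from \eqref{concave} for non-opposite roots, and from a computation in $SL_2$ for opposite ones.
\end{proof}

We now descend to $F$. Pass to the union of the $L_m$, and work modulo $G_{y,R}$ for large $R$. By Greenberg's construction our groups become connected linear algebraic groups over $\bar{\mf f}$. Purely inseparable isogenies play no role below.

Let $\mathbf K,\mathbf H,\mathbf H^+$ be the identity components of the fixed points of inertia. They are defined over $\mf f$. From now on $K,H,H^+$ denote their groups of $\mf f$-points, or the inverse images of these in $G(F)$. Inertia acts through a group of order prime to $p$. Hence $\ms K=\mathbf K/\mathbf H$ is reductive, and $\ms W=\mathbf H/\mathbf H^+$ is the space of invariants in the corresponding vector space over $L$.

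Say that $\alpha=\ee_a-\ee_b$ \emph{jumps at} $r$ if $r\in y_a-y_b+e_\alpha^{-1}\Z$. For $\alpha=\ee_a$ omit $y_b$. Then $\ms W$ has one line for each inertia orbit of roots with $c_\alpha>0$ that jump at $c_\alpha/2$.

The reductive quotient $\ms T$ of $T_0$ is a maximal torus of $\ms K$. The roots of $\ms K$ come from the orbits with $c_\alpha=0$ that jump at $0$, and its coroots are the orbit sums of the $\alpha^\vee$. Indeed, by Lemma \ref{distinct}(i), the members of such an orbit are orthogonal and restrict to a nonzero indivisible character of $\ms T$.

\begin{lemma}\label{character}
There is a canonical $K$-invariant character $\hat\theta$ of $H^+$ extending $\theta|_{T_{0+}}$. The pairing $\hat\theta([g,g'])$ on $\ms W(\mf f)$ is non-degenerate. The character $\hat\theta$ is trivial on the points of any connected $\mf f$-subgroup of $\mathbf H^+$ that can be conjugated, by an element of some $K(L_m)$, into the product of the root groups of a positive system. Its formation commutes with restriction to Levi subgroups containing $T$.
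\end{lemma}

\begin{proof}
Over the residue field of $L$, the product decomposition gives a projection from $H^+$ onto $T_{0+}$. Pull back the Lang sheaf whose trace functions are the $\theta_m$, and restrict it to $\mathbf H^+$. We obtain a rank one local system $\mathcal L$ whose trace functions are the restrictions of the $\hat\theta_m$.

These functions are Galois invariant, so by Chebotarev's theorem $\mathcal L$ is isomorphic to its Galois conjugates. It is trivialized at the identity, so it descends to $\mf f$. Let $\hat\theta$ be its trace function over $\mf f$.

Consider two rank one local systems on a smooth geometrically connected $\mf f$-variety. If their traces agree over all extensions of some fixed finite extension of $\mf f$, and also at one $\mf f$-point, then they are isomorphic. So multiplicativity, $K$-invariance and the assertions about restrictions all follow from the same properties of the $\hat\theta_m$.

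A computation in $SL_2$ gives $\hat\theta_m([g,g'])=\psi_0(\mathrm{tr}\langle g,g'\rangle)$. Here $\psi_0$ is a fixed nontrivial character of $\mf f$, and $\langle\ ,\ \rangle$ is an alternating form pairing the line of $\alpha$ with that of $-\alpha$. It is non-degenerate because $\theta_m\circ\alpha^\vee$ has depth exactly $c_\alpha$. It is Galois equivariant, so it restricts to a non-degenerate form over $\mf f$ on the invariants $\ms W$. The same principle now gives $\hat\theta([g,g'])=\psi_0\langle g,g'\rangle$.
\end{proof}

\subsection{Extending the Heisenberg representation}

By Lemma \ref{character} there is a unique irreducible representation $\eta$ of $H$ containing $\hat\theta$. Its dimension is a power of $p$, and its character vanishes off $H^+$.

For a cocharacter $\mu$ of $\mathbf K$ defined over $\mf f$, let $K[\mu]$ be the group of $g\in K$ with $\lim_{z\to0}\mu(z)g\mu(z)^{-1}=1$. Put $H[\mu]=H\cap K[\mu]$, and let $Z[\mu]$ be the centralizer of $\mu$ in $H$. Let $\eta_\mu$ be the space of $H[\mu]$-fixed vectors in $\eta$.

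Since $\mu$ is geometrically conjugate into the torus, $\hat\theta$ is trivial on $H^+\cap K[\mu]$. The groups $H[\mu]$, $H[-\mu]$ and $Z[\mu]$ map onto the positive, negative and zero weight parts of $\ms W(\mf f)$. The first two parts are isotropic, in duality, and orthogonal to the third. Hence $\eta_\mu$ is irreducible under $Z[\mu]$, and
\begin{equation}\label{model}
\eta=\bigoplus_{g\in H[-\mu]/(H^+\cap H[-\mu])}g\,\eta_\mu,
\end{equation}
where $H[\mu]$ acts on the summands by distinct characters. The following is an analogue of the $\beta$-extensions of Bushnell and Kutzko [BK].

\begin{prop}\label{kappa}
There is a unique extension $\kappa$ of $\eta$ to $K$ such that $K[\mu]$ acts trivially on $\eta_\mu$ for all $\mu$ and $\det\kappa$ has $p$-power order.
\end{prop}

\begin{proof}
Let $S$ be a maximal split torus of $\mathbf K$ and $\mu_0$ a generic cocharacter of $S$. The image $\ms N$ of $K[\mu_0]$ is a Sylow $p$-subgroup of $\ms K(\mf f)$.

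We have $[K[\mu],Z[\mu]]\subset H[\mu]$. So $\eta_{\mu_0}$ extends to $K[\mu_0]Z[\mu_0]H^+$ with $K[\mu_0]$ acting trivially. By \eqref{model}, inducing gives an extension of $\eta$ to $K[\mu_0]H$. The obstruction to extending $\eta$ to $K$ is therefore trivial on a Sylow $p$-subgroup. It is also killed by $\dim\eta$, so it vanishes.

Choose any extension. By Schur's lemma, $K[\mu]$ acts on $\eta_\mu$ by a character $\zeta_\mu$ of its image in $\ms K(\mf f)$. We claim that for cocharacters $\mu,\mu'$ of $S$, the characters $\zeta_\mu$ and $\zeta_{\mu'}$ agree where both are defined.

Let $g\in H[\mu]$ and $g'\in H[\mu']$ with $gg'\in H^+$. Their classes in $\ms W$ are opposite, and lift to $H[\mu]\cap H[\mu']$, so $\hat\theta(gg')=1$. The product of the projections onto $\eta_\mu$ and $\eta_{\mu'}$ therefore has positive trace. It gives a nonzero map $\eta_\mu\to\eta_{\mu'}$ commuting with $K[\mu]\cap K[\mu']$. This group maps onto the common domain of the two characters, which proves the claim.

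Apply the claim to the conjugates of $\mu_0$ under the normalizer of $S$. By the Bruhat decomposition, $\zeta_{\mu_0}$ takes equal values on elements of $\ms N$ that are conjugate in $\ms K(\mf f)$. By the stable elements theorem it extends to a character of $\ms K(\mf f)$. After twisting we may assume $\zeta_{\mu_0}=1$. The claim then gives $\zeta_\mu=1$ for all cocharacters of $S$, and hence for all $\mu$.

The extensions with this property form a torsor under the characters of $\ms K(\mf f)$ of order prime to $p$. Since $\dim\eta$ is a power of $p$, exactly one of them satisfies the condition on the determinant.
\end{proof}

Identify $\ms T(\mf f)$ with the prime-to-$p$ torsion of $T_0$. For odd $p$ we need a quadratic twist of the kind introduced in [DS] and [FKS]. Let $\Sigma\in X^*(\ms T)/2$ be the sum of the nonzero weights of $\ms W$, counted with multiplicity and taking one from each pair $\pm\beta$. Put
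\[\varsigma(g)=\Sigma\big(\mathrm{Fr}(\sqrt g)/\sqrt g\big)\in\{\pm1\}\qquad(g\in\ms T(\mf f)),\]
where $\sqrt g$ is any square root in $\ms T(\bar{\mf f})$. For $p=2$ put $\varsigma=1$.

If $\alpha$ is a root of $\ms K$, the involution $\beta\mapsto-s_\alpha\beta$ of the weights preserves $\langle\beta,\alpha^\vee\rangle$. It has no fixed point where this integer is odd, since $\alpha$ is indivisible. So $\langle\Sigma,\alpha^\vee\rangle$ is even, and $\varsigma$ corresponds to a central element of the dual group of $\ms K$.

When $\theta|_{\ms T(\mf f)}$ is in general position, we define the irreducible representation
\begin{equation}\label{lambda}
\lambda=\kappa\otimes\big(\pm R_{\ms T}^{\ms K}(\theta\varsigma)\big)
\end{equation}
of $K$, where $R_{\ms T}^{\ms K}$ is Deligne--Lusztig induction.

\begin{lemma}\label{levi}
Let $P=MU$ be a parabolic $F$-subgroup with $T\subset M$. Use the subscript $M$ for the objects attached to $M$, and suppose $\theta$ is in general position for $\ms K_M$. Then
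\[\lambda_M\cong\kappa^{K\cap U}\otimes\big(\pm R_{\ms T}^{\ms K_M}(\theta\varsigma)\big).\]
\end{lemma}

\begin{proof}
Write $K\cap U=K[\mu]$ with $\mu$ central in $M$. Apply Proposition \ref{kappa} to $i\mu+\mu'$, where $\mu'$ is a cocharacter of $\mathbf K_M$ and $i$ is large. This shows that $\kappa^{K\cap U}$ satisfies the first condition of that proposition for $M$. So it equals $\kappa_M\otimes\zeta$, with $\zeta$ of order prime to $p$.

Let $g\in\ms T(\mf f)$, and compute $\det\kappa(g)=1$ in the model \eqref{model}. We find that $\zeta(g)$ is the sign of the permutation by $g$ of the negative weight part $\ms W^-(\mf f)$. For $p=2$ this sign is $1$, since $g$ has odd order. For odd $p$ it is $\det(g|\ms W^-)^{(q-1)/2}=\varsigma(g)/\varsigma_M(g)$. Finally, tensoring with $\zeta$ commutes with Deligne--Lusztig induction.
\end{proof}

\subsection{Construction of $\lambda_\delta$}

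Take $(G_\delta,T,\theta,x_\delta)$. The Weyl group of $\ms K$ moves an index $a$ only to indices $b$ with $c(a,b)=0$. So Lemma \ref{distinct}(ii) shows that $\theta$ is in general position. We define $(K_\delta,\lambda_\delta)$ by \eqref{lambda}. The second factor there is cuspidal, since $T$ is elliptic. The center $\mf o_F^\times$ acts by $\omega$.

If $\phi$ is tame, all $c_\alpha$ vanish. Then $K_\delta$ is the parahoric subgroup at $x_\delta$, and $\lambda_\delta$ is a Deligne--Lusztig representation. This is the pair attached to the character $z_j\mapsto(-1)^{\delta_j}$ in [DR] and [Lu, \S4].

\section{The generalized principal series $I(s,\rho\boxtimes\pi)$}

\subsection{Local Langlands for $GL(X)$}

Fix $j$, and drop it from the notation $\rho,E,E^0,\chi,e,f$. Put $Q=q^{f/2}$, so that the residue field of $E$ has $Q^2$ elements. Let $X$ be $E$ regarded as an $F$-vector space.

Apply Section 4 to $GL(X)$, the torus $E^\times$ and the character $\chi$, and mark the resulting objects with the subscript $X$. Let $E'$ be the smallest subextension through whose norm $\chi|_{1+\mf p_E}$ factors. Then $K_X/H_X=GL_{[E:E']}(\mf f_{E'})$.

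\begin{prop}[{[BH1], [BH3]}]\label{GL}
The representation $\rho$ of $GL(X)$ contains $\lambda_X$ with multiplicity one.
\end{prop}

We explain the translation. The groups $H_X^+,H_X,K_X$ are the groups $H^1,J^1,J$ of [BK]. The character $\hat\theta_X$ is Howe's simple character, and $\kappa_X$ is its $\beta$-extension with determinant of $p$-power order. So $\kappa_X\otimes\pm R(\chi)$ is the maximal simple type attached to $(E/F,\chi)$ in [BH1, \S2].

The Langlands correspondence is obtained from this parametrization by multiplying $\chi$ by a tame character, the rectifier. The totally ramified part of $E/F$ has odd degree, so it contributes an unramified character [BH1]. By [BH3], the restriction of the rectifier to the roots of unity is then the symplectic sign character $t^1(\ms W_X)$. This is trivial for $p=2$. For odd $p$ it equals $\varsigma_X$: both give the permutation sign on a hyperbolic summand, and both give the quadratic character of the norm one group on a hermitian line. For unramified $E/F$ the result goes back to [He].

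\subsection{The intertwining operator}

Put
\[G^\flat=GSpin(X\oplus X^*)\subset G'=GSpin((X\oplus X^*)\perp V_\delta).\]
Let $P=MU\subset G'$ be the stabilizer of $X$, with $M=GL(X)\times G_\delta$, modulus $\Delta$ and opposite radical $\bar U$. We mark the corresponding objects for $G^\flat$ with $\flat$. Thus $M^\flat=GL(X)\times F^\times$.

Since $\rho\cong\rho^\vee\otimes\omega$, the representation $\rho\boxtimes\omega$ has two extensions to the normalizer of $M^\flat$ in $G^\flat$. They differ by a sign. Let $\xi$ be one of them; we choose it in Section 6.3. The groups $G^\flat$ and $G_\delta$ commute. So for $\pi$ as in Theorem \ref{C}, $\xi$ gives an extension of $\rho\boxtimes\pi$ to the normalizer of $M$, still denoted $\xi$.

Let $I(s,\rho\boxtimes\pi)=\Ind_P^{G'}(\rho|\det|^s\boxtimes\pi)$, with normalized induction. For $w_0\notin M$ normalizing $M$, put
\[(A(s)h)(g)=\xi(w_0)\int_Uh(w_0^{-1}ug)\,du.\]
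This converges for large real part of $s$. It continues meromorphically to an operator $I(s,\rho\boxtimes\pi)\to I(-s,\rho\boxtimes\pi)$.

\subsection{A line in the building}

Apply Section 4 to $G'$, the torus $E^\times\times T$ and the character $\chi\boxtimes\theta$. The new indices are copies $a'$ of the $a\in A_j$, carrying $\chi_a$, and their partners in $X^*$, carrying $\omega\chi_a^{-1}=\chi_{\bar a}$. Let $y(t)$ be the point with coordinates $t$ on $X$, $-t$ on $X^*$ and $x_\delta$ on $V_\delta$.

Write $K_t$ for the resulting group, and put $U_t=K_t\cap U$ and $\bar U_t=K_t\cap\bar U$. As $t$ increases, $U_t$ increases and $\bar U_t$ shrinks to $1$. They change only at points of $(4e_L)^{-1}\Z$, which we call \emph{walls}. The pair
\[(K_M,\lambda_M)=(K_X\times K_\delta,\ \lambda_X\boxtimes\lambda_\delta)\]
does not depend on $t$. Off the walls we have $K_t=U_tK_M\bar U_t$, and $\lambda_M$ extends to $K_t$, trivially on $U_t$ and $\bar U_t$.

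A root of $U$ with $c_\alpha=0$ has $e_\alpha=e$, by Lemma \ref{distinct}(i). So it can jump at $0$ only when $t=l/2e$ with $l\in\Z$. We call these walls \emph{essential}.

The mutually orthogonal roots $\ee_{a'}+\ee_{(\bar a)'}$ jump at $0$ at every essential wall. They give a homomorphism $SL_2(E^0)\to G^\flat$. Let $\varpi_0$ be a uniformizer of $E^0$, and let $w_l$ be the image of
\[\begin{pmatrix}0&\varpi_0^{-l}\\-\varpi_0^l&0\end{pmatrix}.\]
Then $w_l\in K_{l/2e}$, and $w_0^{-1}w_l$ acts on $X$ by $\varpi_0^l$.

Since $\chi_a\chi_{\bar a}=\omega$, the element $w_l$ fixes $\chi\boxtimes\theta$ on the bounded part of the torus. It therefore normalizes $K_M$ and the class of $\lambda_M$. Let $\Lambda\subset\rho\boxtimes\pi$ be the tensor product of the $\lambda_X$-isotypic part of $\rho$ with a copy of $\lambda_\delta$ in $\pi$. By Proposition \ref{GL}, $\Lambda$ is isomorphic to $\lambda_M$ and is stable under all $\xi(w_l)$.

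\section{The Hecke algebra at a wall}

\subsection{A quadratic relation}

Fix a wall $t$, and let $K,H,H^+,\ms K,\kappa$ be the objects for $G'$ at $y(t)$. Use subscripts $\pm$ for points just above and just below $t$. Then
\[U_+=K\cap U,\quad U_-=H^+\cap U,\quad \bar U_-=K\cap\bar U,\quad\bar U_+=H^+\cap\bar U.\]
Put $D=[\bar U_-:\bar U_+]$. Let $\ms P=\ms K_M\ms U$ be the image of $K_MU_+$ in $\ms K$, and let $\Av$ denote averaging over $U_+$. By Lemma \ref{levi}, $\lambda_M=\kappa^{U_+}\otimes\tau$, where $\tau$ is a cuspidal Deligne--Lusztig representation.

If the wall is not essential, then $\ms U=1$. If $t=l/2e$, then $\ms P$ is a maximal parabolic subgroup, and $w_l$ carries it to its opposite. In that case call $g\in K$ \emph{big} if its image lies in the open cell $\ms Pw_l\ms P$.

By the product decomposition of $H$, a big element lies in $U_+\nu(g)U_+$ for a unique $\nu(g)\in K_Mw_l$. Define
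\[B_l=\sum_{\substack{g\in\bar U_-/\bar U_+\\ g\text{ big}}}\xi(\nu(g))|_\Lambda .\]

Let $\Pi$ be a smooth representation of $K$ on which $H^+$ acts by $\hat\theta$. For $\varphi\in\Hom_{K_M}(\Lambda,\Pi^{U_+})$ and $t=l/2e$, put $\mathcal T\varphi=\Av\circ\, w_l\circ\varphi\circ\xi(w_l)^{-1}$.

\begin{lemma}\label{quadratic}
At an inessential wall, $\sum_{g\in\bar U_-/\bar U_+}\Av g\varphi=\varphi$. At the wall $l/2e$, the operator $B_l$ is a well-defined scalar, and
\[D\,\mathcal T^2\varphi=\sum_{g\in\bar U_-/\bar U_+}\Av g\varphi=\varphi+B_l\,\mathcal T\varphi.\]
\end{lemma}

\begin{proof}
If $g\in H$, then \eqref{model} gives $\Av g\varphi=0$ unless $g\in\bar U_+$. This proves the first claim.

Now let $t=l/2e$. The first equality holds because $w_l^2\in K_M$ and $w_lU_+w_l^{-1}=\bar U_-$. Write $\Pi=\kappa\otimes\Pi_0$, with $\Pi_0$ a representation of $\ms K(\mf f)$. By Proposition \ref{kappa}, $\Av$ is the tensor product of the projections onto $\kappa^{U_+}$ and $\Pi_0^{\ms U}$. Since $\tau$ is cuspidal, $\Av g\varphi=0$ unless $\ms Pg\ms P$ meets the normalizer of $\ms K_M$. So only the elements of $H$ and the big elements contribute. For big $g$,
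\[\Av g\varphi=\Av\nu(g)\varphi=(\mathcal T\varphi)\circ\xi(\nu(g)).\]

Take $\Pi=\Ind_{K_+}^K\lambda_M$, and let $\varphi$ be the canonical inclusion. Then $\mathcal T\varphi$ is injective, so $\xi(\nu(g))|_\Lambda$ depends only on $g\bar U_+$. The sum $B_l$ commutes with $K_M$ and is therefore a scalar.
\end{proof}

\subsection{The absolute value of $B_l$}

Put $k=1$ if $l\equiv\delta_j\pmod2$, and $k=0$ otherwise. Everything above applies equally to $G^\flat$, with the same $\xi$. This gives numbers $D^\flat$ and $B_l^\flat$.

\begin{lemma}\label{size}
We have
\[B_l=\pm D^{1/2}\big(Q^{k+1/2}-Q^{-k-1/2}\big),\qquad B_l^\flat=\pm(D^\flat)^{1/2}\big(Q^{1/2}-Q^{-1/2}\big).\]
\end{lemma}

\begin{proof}
Let $\Pi=\Ind_{K_+}^K\lambda_M=\kappa\otimes\Ind_{\ms P}^{\ms K}\tau$. Up to sign, the second factor is the Deligne--Lusztig representation of $\ms K$ attached to $(\chi\boxtimes\theta)\varsigma$. We determine the centralizer $\ms C$ of the corresponding element of the dual group. The twist $\varsigma$ is central there and may be ignored.

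By Lemma \ref{distinct}(ii), each $\chi_a$ with $a\in A_j$ is carried by exactly three indices, one each in $X$, $X^*$ and $V_\delta$. Every other character is carried by one index. So the only roots that can contribute are
\[\pm(\ee_{a'}+\ee_{(\bar a)'}),\qquad\pm(\ee_{a'}-\ee_a)\qquad(a\in A_j).\]
The first kind always jump at $0$. The second kind do so exactly when $k=1$.

The Weyl group of $\ms K$ preserves the coordinates of these indices modulo $e^{-1}\Z$. Hence the stabilizer of the character is generated by the reflections just found, and $\ms C$ is connected. It has $f/2$ components of type $A_{k+1}$, permuted cyclically by Frobenius. For $k=1$, the $(f/2)$th power of Frobenius exchanges the simple roots $\ee_{a'}-\ee_a$ and $\ee_{(\bar a)'}-\ee_{\bar a}$. So $\ms C$ has type $SL_2(Q)$ or $SU_3(Q)$, and the roots lying in $U$ define a rational Borel subgroup.

Lusztig's Jordan decomposition preserves multiplicities in Deligne--Lusztig representations and ratios of degrees [DM, 13.23, 13.24]. It follows that $\Pi$ has two distinct constituents, corresponding to the trivial and Steinberg representations of $\ms C$. Their degrees satisfy $d_2/d_1=Q^{2k+1}$.

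Identify $\Hom_{K_M}(\Lambda,\Pi^{U_+})$ with $\mathrm{End}_K(\Pi)$. Then $D^{1/2}\mathcal T$ is multiplication by an endomorphism supported on the double coset of $w_l$, which has trace zero on $\Pi$. By Lemma \ref{quadratic}, its eigenvalues $x_1,x_2$ on the two constituents satisfy
\[d_1x_1+d_2x_2=0,\qquad x_1x_2=-1,\qquad x_1+x_2=D^{-1/2}B_l.\]
This gives the first formula. For $G^\flat$ only the roots of the first kind occur, which gives the second.
\end{proof}

\subsection{The sign of $B_l$}

\begin{lemma}\label{congruence}
The number $(B_l-B_l^\flat)/(Q^2-1)$ is an algebraic integer.
\end{lemma}

\begin{proof}
We have $\bar U/\bar U^\flat=\Hom(X,V_\delta)$. Let $Y_-\supset Y_H\supset Y_+$ be the images of $\bar U_-\supset H\cap\bar U\supset\bar U_+$ in this space.

The cosets in $\bar U_-/\bar U_+$ with zero image in $Y_-/Y_+$ form $\bar U_-^\flat/\bar U_+^\flat$. By the Bruhat decomposition of $\ms K^\flat$, such a coset is big for $G^\flat$ if and only if it is big for $G'$. The element $\nu(g)$ is then the same for both groups. So these cosets contribute $B_l^\flat$ to $B_l$.

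The depths $c(a,b)$ and $c(a,\bar a)$ depend on $a\in A_j$ only through $a|_{E'}$. So the three lattices are stable under $\mathrm{End}_{\mf o_{E'}}(\mf o_E)$. The group $H_X$ acts trivially on $Y_-/Y_H$ and on $Y_H/Y_+$, by Lemma \ref{groups}. Each of these quotients is therefore a sum of copies of the dual of the standard representation of $K_X/H_X=GL_{[E:E']}(\mf f_{E'})$.

Let $g$ be a big coset with nonzero image in $Y_-/Y_+$. Its stabilizer $S$ in $K_X$ fixes a nonzero vector in one of these two quotients. So $S$ lies in the inverse image $K_X'$ of a mirabolic subgroup, and $[K_X:K_X']=Q^2-1$.

An irreducible cuspidal representation of a finite general linear group remains irreducible on a mirabolic subgroup [Gel]. Since $\kappa_X$ is irreducible on $H_X$, it follows that $\lambda_X$ is irreducible on $K_X'$. The operator
\[\Xi=\sum_{x\in K_X'/S}\xi(x\,\nu(g)\,x^{-1})|_\Lambda\]
commutes with $K_X'$, and hence with all of $K_X$. So the $K_X$-orbit of $g$ contributes $(Q^2-1)\Xi$ to $B_l$.

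Thus the scalar $(B_l-B_l^\flat)/(Q^2-1)$ is a sum of elements of the finite group through which $\langle K_M,w_l\rangle$ acts on $\Lambda$. It is therefore an algebraic integer.
\end{proof}

\begin{lemma}\label{flat}
The number $B_l^\flat$ does not depend on $l$.
\end{lemma}

\begin{proof}
Conjugation by $\varpi_0\in GL(X)$ preserves $\Lambda$ and shifts $l$ by $\pm2$. So $B_l^\flat$ depends only on the parity of $l$.

The similitude that is $1$ on $X$ and $\varpi$ on $X^*$ induces an automorphism of $G^\flat$. It fixes $M^\flat$ pointwise and shifts $l$ by $\pm e$, which is odd. Its effect on $SL_2(E^0)$ shows that it multiplies every element of $M^\flat w_0$ by the central element $(\varpi,\varpi^{-ef/2})^{\pm1}$ of $M^\flat$. That element acts trivially, because $\det\rho=\omega^{ef/2}$.
\end{proof}

Fix $a\in A_j$, and put $s^0=\sum_{b\in A_j\setminus\{a,\bar a\}}c(a,b)$. We now choose $\xi$ so that $B_l^\flat$ has sign $(-1)^{s^0}$. This choice depends only on $\rho$ and $\omega$.

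\begin{prop}\label{sign}
For every $l$, the sign of $B_l$ is $(-1)^{\delta_j+s_j}$.
\end{prop}

\begin{proof}
Let $d$ be the dimension of $Y_-/Y_+$ over $\mf f_E$, so that $D=Q^{2d}D^\flat$. Let $\iota$ be the sign of $B_l/B_l^\flat$. Insert Lemma \ref{size} into Lemma \ref{congruence} and cancel $Q-1$. We obtain
\[\iota\,Q^{d-k}(1+Q+\dots+Q^{2k})\equiv1\pmod{Q+1}\]
in $\Z[1/p]$. Since $Q+1$ is prime to $p$ and at least $3$, this forces $\iota=(-1)^{d+k}$.

To find the parity of $d$, consider the $2n+1$ roots $\ee_{a'}-\ee_b$ ($b\in A$) and $\ee_{a'}$. The number $d$ counts the $\mathcal I_a$-orbits of those that jump at $c_\alpha/2$. All orbits have odd size, so modulo $2$ we may count the roots themselves.

For $b\in A_i$, the root $\alpha=\ee_{a'}-\ee_b$ is counted when $l/e-\delta_i-c(a,b)$ lies in $2e_\alpha^{-1}\Z$. This number always lies in $e_\alpha^{-1}\Z$, so the condition says that it is even. Likewise $\ee_{a'}$ is counted when $l+c(a,\bar a)$ is even. Every $A_i$ has even size, so by \eqref{swan}
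\[d\equiv1+l+c(a,\bar a)+\sum_{b\in A}c(a,b)\equiv1+l+s^0+s_j\pmod2.\]
Since $k\equiv1+l+\delta_j$, we get $\iota=(-1)^{s^0+\delta_j+s_j}$, as required.
\end{proof}

\section{Poles of the intertwining operator}

\subsection{Main theorem}

\begin{proof}[Proof of Theorem \ref{C}]
Let $t$ be off the walls. For $v\in\Lambda$, let $h_t(v)\in I(s,\rho\boxtimes\pi)$ be supported on $P\bar U_t=PK_t$ and equal to $v$ on $\bar U_t$. Then $h_t$ is a $K_t$-map out of $\lambda_M$. Let $s$ have large real part, and put $\ell(h)=(A(s)h)(1)$. The map $\ell$ is $U$-invariant.

At a wall we have $h_-=\sum_{g\in\bar U_-/\bar U_+}gh_+$. Apply $\Av$ and Lemma \ref{quadratic}. At an inessential wall we get $\ell(h_-)=\ell(h_+)$. At the wall $l/2e$ we get
\[\ell(h_-(v))=\ell(h_+(v))+B_l\,\ell\big(w_lh_+(\xi(w_l)^{-1}v)\big).\]

In the last integral write $w_0^{-1}uw_l=(w_0^{-1}w_l)(w_l^{-1}uw_l)$. The integrand is supported on $w_l\bar U_+w_l^{-1}=U_-$, where it is constant. The operators $\xi$ cancel, and the last term equals
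\[b_l\,q^{-lfs}\,v,\qquad b_l=B_l\,\mathrm{vol}(U_-)\,\Delta^{1/2}(w_0^{-1}w_l).\]

By Proposition \ref{sign}, $b_l$ has sign $(-1)^{\delta_j+s_j}$. Replacing $l$ by $l+2$ does not change $B_l$. It divides $\mathrm{vol}(U_-)$ by $\Delta(\varpi_0)$ and multiplies the last factor by $\Delta(\varpi_0)$. Hence $b_{l+2}=b_l$.

As $t\to\infty$, the sets $P\bar U_t$ decrease to $P$, which does not meet $w_0^{-1}U$. So $\ell(h_t(v))\to0$ by dominated convergence. For small $t>0$ we conclude that
\[\ell(h_t(v))=\sum_{l\ge1}b_lq^{-lfs}v=\frac{b_1q^{-fs}+b_2q^{-2fs}}{1-q^{-2fs}}\,v.\]
The theorem follows by meromorphic continuation.
\end{proof}

\subsection{Residues}

Let $\pi$ be irreducible supercuspidal with central character $\omega$. By Harish-Chandra's theory [Sil, \S5.4], $A(s)$ has at most a simple pole at $0$, and it has one exactly when $I(0,\rho\boxtimes\pi)$ is irreducible. Its residue is therefore a scalar, which we denote $\mathrm{res}(\rho,\pi)$.

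\begin{lemma}\label{induction}
Let $\pi$ be parabolically induced from $\sigma_1\boxtimes\dots\boxtimes\sigma_i\boxtimes\pi_c$. Suppose that all factors are irreducible unitary supercuspidal, and that no $\sigma$ is isomorphic to $\rho$. Then $A(s)$ has at most a simple pole at $0$, and its residue is a positive multiple of the scalar $\mathrm{res}(\rho,\pi_c)$.
\end{lemma}

\begin{proof}
Factor $A(s)$ as $J_2(s)A_c(s)J_1(s)$. Here $J_1(s)$ moves $\rho|\det|^s$ past the $\sigma$'s, $A_c(s)$ is induced from the operator for $\pi_c$, and $J_2(s)$ moves $\rho|\det|^{-s}$ back. By the hypothesis, $J_1$ and $J_2$ are holomorphic at $0$. The composite $J_2(0)J_1(0)$ is the inverse of a product of Plancherel measures of general linear groups, so it is a positive scalar.
\end{proof}

\section{The $L$-packets agree}

In this section we assume that $n\le2$ or that $\omega$ is a square.

\begin{prop}\label{packet}
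For each $\delta$, exactly one irreducible representation $\pi'_\delta$ of $G_\delta$ with central character $\omega$ contains $\lambda_\delta$. It is supercuspidal, and $\mathrm{res}(\rho_j,\pi'_\delta)$ has sign $(-1)^{\delta_j+s_j}$. The $\pi'_\delta$ are the $2^r$ members of the packet of $\phi$.
\end{prop}

\begin{proof}
Such representations exist, since $\pi_\delta$ is finitely generated and so has an irreducible quotient. Let $\pi$ be one of them, with cuspidal support $\sigma_1\boxtimes\dots\boxtimes\sigma_i\boxtimes\pi_c$.

The full induced representation contains $\lambda_\delta$. It continues to do so when the $\sigma$'s are twisted by unramified characters, because its restriction to $K_\delta$ does not change. Choose twists that are unitary and different from all $\rho_j$. Theorem \ref{C} and Lemma \ref{induction} show that $\mathrm{res}(\rho_j,\pi_c)$ is nonzero, with the stated sign.

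By (L1), every $\rho_j$ occurs in $\phi_{\pi_c}$. Hence $\phi_{\pi_c}$ has dimension at least $2n$. So there are no $\sigma$'s, $\pi=\pi_c$ is supercuspidal, and $\phi_\pi=\phi$.

The signs of the residues determine $\delta$. We have thus found $2^r$ disjoint non-empty subsets of the packet. By (L2), they are singletons and they exhaust it.
\end{proof}

This proof uses only (L1) and (L2). For arbitrary $n$ and $\omega$, property (L1) and the upper bound in (L2) belong to M\oe glin's parametrization [Moe] as stated in [AMS, Theorem A], whose authors note that some details have not been written out. Granting that statement, Proposition \ref{packet} holds for all $n$ and $\omega$.

\begin{prop}\label{irreducible}
We have $\pi_\delta\cong\pi'_\delta$.
\end{prop}

\begin{proof}
The only irreducible quotient of the finitely generated representation $\pi_\delta$ is the supercuspidal $\pi'_\delta$. So $\pi_\delta$ is a sum of $m$ copies of it, and
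\[m\deg\pi'_\delta=\dim\lambda_\delta\big/\mathrm{vol}(F^\times K_\delta/F^\times).\]
We compute the right side, taking all groups modulo the center. Write $x=x_\delta$, and put $c=\sum_\alpha c_\alpha=\Sw(\Sym^2\phi\otimes\omega^{-1})$.

A root with $c_\alpha>0$ has $e_\alpha c_\alpha$ jumps in $[-c_\alpha/2,c_\alpha/2]$, if the endpoints are counted with weight $1/2$. Summing over pairs of opposite inertia orbits and removing the jumps at $0$ gives
\[[G_{x,0+}:H]\dim\eta=q^{(c-\dim\ms G_x+\dim\ms K)/2}.\]
The Deligne--Lusztig factor has degree $|\ms K(\mf f)|\,q^{-(\dim\ms K-\dim\ms T)/2}/|\ms T(\mf f)|$. With the measure of (L3), the right side is therefore
\begin{equation}\label{degree}
q^{(\dim SO(V)+c+\dim\ms T)/2}\big/|\ms T(\mf f)|.
\end{equation}
Here $\dim\ms T=\sum f_j/2$ and $|\ms T(\mf f)|=\prod(q^{f_j/2}+1)$.

The constituents of $\phi|_{\mathcal I}$ are distinct and are paired off by the symplectic form. So $\Sym^2\phi\otimes\omega^{-1}$ has $L$-function $\prod(1+q^{-f_js/2})^{-1}$ and Artin conductor $\dim SO(V)-\dim\ms T+c$. By (L3), $\deg\pi'_\delta$ also equals \eqref{degree}. Hence $m=1$.
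\end{proof}

To identify the labels we use a theorem of Deligne [De]. If a representation $W_F\to SO_d(\C)$ with finite image lifts to $Spin_d(\C)$, then its root number is $1$.

\begin{proof}[Proof of Theorem \ref{B}]
Only the labels remain to be found. Twist all representations by a character of the spinor norm so that $\omega=1$. This does not change the residues.

The representation $\rho_j\otimes\phi$ factors through a product of two symplectic groups, which is simply connected. So its root number is $1$. Its $L$-function is positive for $s>0$. The first fraction in (L4) is therefore positive for small $s>0$.

The second fraction in (L4) depends only on $\rho_j$. So does the difference between our choice of $\xi$ and the Whittaker normalization. By Proposition \ref{packet}, the label of $\pi_\delta$ at $z_j$ is thus
\[c(\rho_j)(-1)^{\delta_j+s_j},\]
where $c(\rho_j)$ is independent of $n$, $\phi$ and $\delta$.

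Now take $\phi=\rho_j$ and $\delta=0$. Then $s_j=0$, the group is split, and $z_j$ is central. So the label is trivial, and $c(\rho_j)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Propositions \ref{packet} and \ref{irreducible}, it remains to find the generic member, which exists by [GT]. For $r=1$ it is the only member on the split group. So let $r=2$ and $\rho=\rho_j$.

Let $\pi$ be a generic tempered representation of $GSp_4(F)$ with central character $\omega$, whose parameter is trivial on $SL_2$ and has finite image. By [Sh, Theorem 3.5] and [GT], the Whittaker functionals $\Omega_s$ on $I(s,\rho\boxtimes\pi)$ satisfy
\[\Omega_{-s}\circ A(s)=C_\rho(s)\,\gamma(s,\rho\otimes\phi_\pi^\vee,\psi)^{-1}\,\Omega_s.\]
They are entire and nonzero, and $C_\rho(s)$ does not depend on $\pi$.

The representation $\rho\otimes\phi_\pi^\vee$ factors through the subgroup of $GL_2\times GSp_4$ on which determinant and similitude agree. The fundamental group of this subgroup is generated by a cocharacter whose nonzero weights on $\C^8$ are $1,1,-1,-1$. So the map to $SO_8$ lifts to $Spin_8$, and the root number is $1$. Hence the $\gamma$-factor is positive for small $s>0$.

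It follows that the residue of $A(s)$ has the same argument for all such $\pi$ for which it is a nonzero scalar. One such $\pi$ is induced from $\mu\boxtimes\pi_c$. Here $\mu$ is a character of finite order with $\mu^2\neq\omega$, and $\pi_c$ is the representation of $GSpin_3=GL_2$ with parameter $\rho$. Its residue is positive, by Lemma \ref{induction} and Proposition \ref{packet} for $n=1$.

The generic member of the packet of $\phi$ therefore has positive residue for both $j$. By Proposition \ref{packet}, it has $\delta_j\equiv s_j\pmod 2$.
\end{proof}

\end{document}
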